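\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathsf M}
\newcommand{\A}{\mathbb A}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Prof}{\mathsf{Prof}}
\newcommand{\DFib}{\mathsf{DFib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hc}{\odot}
\newcommand{\brar}{\nrightarrow}
\newcommand{\Rar}{\Rightarrow}
\newcommand{\lh}{\backslash}
\newcommand{\cl}[1]{\ulcorner #1\urcorner}

\title{On pointwise Kan extensions without size restrictions}
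\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the size restrictions of formal category theory can be removed without changing what it proves about Kan extensions. Every equipment embeds, fully on vertical morphisms and on cells, into an equipment in which \emph{all} objects have presheaf and copresheaf objects. The embedding preserves, reflects and creates pointwise Kan extensions. Likewise every finitely complete $2$-category embeds into a $2$-topos all of whose objects are small. Equipments of this kind satisfy a two-dimensional form of Par\'e's theorem that power objects and finite limits yield finite colimits. In contrast, a finitely complete cartesian closed $2$-category whose presheaf and copresheaf objects classify all discrete fibrations is trivial.
\end{abstract}

\section*{Introduction}

Pointwise Kan extensions into a category of presheaves exist, provided that the diagram being extended is small. The proviso is a serious one. Freyd showed that a category with products as large as itself is a preorder \cite{Fre64}. Freyd and Street showed that the presheaves on a locally small category form a locally small category only if the former is essentially small \cite{FS95}. Accordingly the standard axiomatisations of presheaves carry a notion of size: the admissible morphisms of Street and Walters \cite{SW78}, the small objects of Weber's $2$-toposes \cite{Web07}, and the objects that admit horizontal units in Koudenburg's augmented virtual double categories \cite{Kou24}; see also \cite{AM26}. Enlarging the universe, as in \cite{Kel82}, moves this boundary but does not remove it.

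One dimension lower there is no boundary. In an elementary topos every object has a power object, finite colimits follow from this \cite{Par74}, and every category with finite limits embeds into a topos. The search for a two-dimensional counterpart goes back to Street's elementary cosmoi \cite{Str74b}. In this paper we obtain one, in the setting of equipments in which Koudenburg \cite{Kou14} unified the pointwise Kan extensions of Dubuc \cite{Dub70} and Street \cite{Str74a}. We call an equipment a \emph{power equipment} if each of its objects has a presheaf object and a copresheaf object. Freyd's theorem suggests that such equipments are rare. Our main result shows that every equipment is a full part of one. Thus, when proving a statement about given enriched or internal categories, one may form presheaves on presheaves at will, and take limits in a presheaf object that are indexed by that same object.

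In \S1 we recall pointwise Kan extensions and define power equipments.

In \S2 we show that a power equipment with finite limits behaves like a two-dimensional topos. Every object embeds, preserving all Kan extensions, into one that has all Kan extensions (Theorem~\ref{completion}), and the Cauchy complete objects have finite colimits (Theorem~\ref{pare}).

In \S3 we recall modest sets, over a graph model chosen so large that any prescribed part of the category of sets lies fully among them.

In \S4 we prove the main result, Theorem~\ref{main}: every equipment embeds into a power equipment with finite limits. The embedding is full on vertical morphisms and on cells, preserves composites and homs, and preserves, reflects and creates pointwise Kan extensions. It does not preserve the presheaf objects that were already there, and we show that no such embedding can.

In \S5 we treat Street's setting. Every finitely complete $2$-category embeds into the vertical $2$-category of a power equipment with opcartesian tabulations, which is a $2$-topos all of whose objects are small (Theorem~\ref{street}).

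In \S6 we show that the freedom to choose the horizontal morphisms is essential. If they are taken to be all discrete fibrations, then presheaf and copresheaf objects lead to Russell's paradox (Theorem~\ref{russell}).

Several ingredients are borrowed. That modest sets form a small complete category is due to Moggi and Hyland \cite{Hyl88,HRR90}. Trimble's `epistemologies' \cite{Tri} are a symmetric monoidal variant of power equipments, and categories enriched in the modest sets of the effective topos were proposed as an example in the discussion \cite{nF}. Graded categories go back to Wood \cite{Woo76}, and presheaves over a base bicategory to Street \cite{Str83}. The double functor used in \S4 is a form of the Yoneda embeddings of Par\'e \cite{Par11} and Myers \cite{Mye20}, whose targets do not have all presheaf objects. The paradox of \S6 follows the pattern of \cite{Rey84,Pit89}. To our knowledge the embedding theorems, and Theorems~\ref{pare} and~\ref{russell}, are new.

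\section{Power equipments}

We use the terminology of \cite{Kou14}. Double categories are weak in the horizontal direction, and we suppress their associators and unitors. An \emph{equipment} $\K$ is a double category in which every vertical morphism $f\colon A\to C$ has a companion $f_*\colon A\brar C$ and a conjoint $f^*\colon C\brar A$; see \cite{Woo82,Shu08}. Horizontal composition $\hc$ is written in diagrammatic order, so that the restriction of $K$ along $f$ and $g$ is $K(f,g)=f_*\hc K\hc g^*$. We write $M(f,g)$ for $1_M(f,g)$, and call $f$ \emph{fully faithful} if the cell $1_f$ is cartesian. The vertical $2$-category and horizontal bicategory of $\K$ are denoted $V(\K)$ and $H(\K)$. Recall that $f\dashv g$ in $V(\K)$ precisely if $f_*\cong g^*$.

A horizontal cell $J\hc H\Rar K$ defines $H$ as the \emph{left hom} $J\lh K$ if it is a universal arrow from $J\hc-$ to $K$. It defines $J$ as the \emph{right hom} $K/H$ if it is a universal arrow from $-\hc H$ to $K$. The adjunctions between companions and conjoints give
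\begin{equation}\label{restrict}
(J\lh K)(f,g)\cong J(\id,f)\lh K(\id,g)\qquad\text{and}\qquad f^*\lh K\cong f_*\hc K,
\end{equation}
and dually for right homs.

Given $H\colon X\brar Y$, $x\colon X\to M$ and $y\colon Y\to M$, by an \emph{$H$-cell} $\phi\colon x\to y$ we mean a cell with horizontal source $H$, horizontal target $1_M$ and vertical sides $x$ and $y$. Such cells correspond to horizontal cells $\phi^*\colon x^*\hc H\Rar y^*$, and also to horizontal cells $\phi_*\colon H\hc y_*\Rar x_*$. A vertical morphism $f\colon M\to N$ takes $\phi$ to the $H$-cell $f\phi=1_f\circ\phi$.

\begin{definition}[Koudenburg]\label{kan}
A $J$-cell $\varepsilon\colon r\to d$ defines $r$ as the \emph{pointwise right Kan extension of $d$ along $J$} if, for all $H$ and $s$, the assignment $\phi\mapsto\phi\hc\varepsilon$ is a bijection from $H$-cells $s\to r$ to $(H\hc J)$-cells $s\to d$. Pointwise left Kan extensions $\eta\colon d\to l$ are horizontally dual.
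\end{definition}

We abbreviate these to \emph{right extension} and \emph{left extension}. By \cite[\S3]{Kou14}, $\varepsilon$ defines a right extension precisely if $\varepsilon^*$ defines $r^*$ as $d^*/J$. Dually $\eta$ defines a left extension precisely if $\eta_*$ defines $l_*$ as $J\lh d_*$. It follows from \eqref{restrict} that extensions are stable under restriction. It also follows that a left extension of $d\colon B\to M$ along $J$ is the same as a left extension of $\id_M$ along $d^*\hc J$.

An object $M$ is \emph{complete} if every $d\colon B\to M$ has a right extension along every $J\colon A\brar B$. A vertical morphism is \emph{continuous} if it preserves all right extensions. The dual notions are \emph{cocomplete} and \emph{cocontinuous}, and the prefix `bi' means both. No size restriction is made.

\begin{definition}
A horizontal morphism $\pi\colon A\brar PA$ defines $PA$ as the \emph{presheaf object} of $A$ if
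\begin{enumerate}[label=(P\arabic*)]
\item every $J\colon A\brar X$ is isomorphic to $\pi(\id,\cl J)$ for some $\cl J\colon X\to PA$;
\item the unitor $\pi\hc 1_{PA}\cong\pi$ defines $1_{PA}$ as $\pi\lh\pi$.
\end{enumerate}
We say that $\cl J$ \emph{classifies} $J$. \emph{Copresheaf objects} $QA\brar A$ are horizontally dual. A \emph{power equipment} is an equipment in which every object has both.
\end{definition}

\begin{example}
Preordered sets, monotone maps and monotone relations form a power equipment, in which $PA$ consists of the lower sets of $A$. In the equipment $\Prof$ of small categories, on the other hand, no nonempty category has a presheaf object.
\end{example}

For $g\colon X\to PA$ we write $\bar g=\pi\hc g^*$, and for an $H$-cell $\phi\colon g\to h$ in $PA$ we write $\bar\phi=\id_\pi\hc\phi^*\colon\bar g\hc H\Rar\bar h$. Notice that, for $F\colon M\to PA$ and an $H$-cell $\phi$ in $M$,
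\begin{equation}\label{whisker}
\overline{F\phi}=\id_{\bar F}\hc\phi^*.
\end{equation}

\begin{lemma}\label{cells}
We have $PA(g,h)\cong\bar g\lh\bar h$, and $\phi\mapsto\bar\phi$ is a bijection from $H$-cells $g\to h$ to horizontal cells $\bar g\hc H\Rar\bar h$. In particular $V(\K)(X,PA)\simeq H(\K)(A,X)$. Moreover
\begin{enumerate}[label=(\alph*)]
\item a $J$-cell $\eta\colon d\to l$ in $PA$ defines a left extension precisely if $\bar\eta$ is invertible;
\item a $J$-cell $\varepsilon\colon r\to d$ in $PA$ defines a right extension precisely if $\bar\varepsilon$ defines $\bar r$ as $\bar d/J$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertions follow by restricting (P2) along $g$ and $h$. We have $\overline{\phi\hc\psi}=\bar\psi\circ(\bar\phi\hc\id)$, and by (P1) every horizontal morphism out of $A$ is of the form $\bar s$. Hence the two universal properties of Definition~\ref{kan} translate into (a) and (b).
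\end{proof}

\begin{proposition}\label{basic}
A power equipment has all left and right homs, and its presheaf objects are bicomplete. For every $x\colon X\to M$ the morphism $n_x=\cl{x_*}\colon M\to PX$ is continuous. The morphism $y=\cl{1_A}\colon A\to PA$ is continuous and fully faithful, and $y_*\cong\pi$.
\end{proposition}
\begin{proof}
Left homs are given by $J\lh K=PA(\cl J,\cl K)$, and right homs dually. By the lemma, the extensions of $d\colon B\to PA$ are $\cl{\bar d\hc J}$ and $\cl{\bar d/J}$. Since $x_*\hc-$ preserves right homs, $n_x$ is continuous by \eqref{whisker}. Finally $y=n_{\id}$, while $PA(y,\id)\cong1_A\lh\pi$ and $PA(y,y)\cong1_A\lh1_A$.
\end{proof}

\section{Limits and colimits in power equipments}

As with the tabulations of \cite{Kou14}, we ask that limits be universal for all $H$-cells.

\begin{definition}
An equipment $\K$ \emph{has finite limits} if $V(\K)$ has finite products, inserters and equifiers, whose projections induce the following bijections for every $H$.
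\begin{enumerate}[label=(\alph*)]
\item $H$-cells in a finite product correspond to tuples of $H$-cells in its factors.
\item If $i\colon I\to M$ and $\theta\colon fi\Rar gi$ form an inserter, then $H$-cells $x\to x'$ in $I$ correspond to $H$-cells $\phi\colon ix\to ix'$ with $\theta_x\hc g\phi=f\phi\hc\theta_{x'}$.
\item If $i$ is an equifier, then $H$-cells $x\to x'$ correspond to $H$-cells $ix\to ix'$.
\end{enumerate}
\end{definition}

For the rest of this section $\K$ is a power equipment with finite limits. The inverter of a vertical cell is obtained by inserting a cell in the opposite direction and equifying twice. Its projection is fully faithful, since an $H$-cell that commutes with an invertible cell commutes with its inverse.

Horizontal cells can be inverted too. A horizontal cell $\kappa$ between morphisms $X\brar Y$ corresponds to a vertical cell between morphisms $X\to QY$. A morphism $x$ factors through the inverter of the latter precisely if $\id_{x_*}\hc\kappa$ is invertible.

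\begin{lemma}\label{limits}
Let $f,g\colon M\to N$, with $M$ complete and $g$ continuous. The inserter of $f$ and $g$, and the equifier of any two cells $f\Rar g$, are complete and have continuous projections. The same holds for the inverter of a cell $f\Rar g$ if $f$ is continuous too, and for finite products of complete objects. Dual assertions hold for cocompleteness.
\end{lemma}
\begin{proof}
Let $(i,\theta)$ be the inserter, let $d\colon B\to I$, and let $\varepsilon\colon r\to i\circ d$ define a right extension along $J$. As $g\varepsilon$ defines a right extension, there is a unique $\theta'\colon fr\Rar gr$ with $\theta'\hc g\varepsilon=f\varepsilon\hc\theta_d$. Thus $r$ lifts to $r'\colon A\to I$, and $\varepsilon$ lifts to a $J$-cell $r'\to d$. The image in $M$ of an $(H\hc J)$-cell $s\to d$ is $\phi\hc\varepsilon$ for a unique $\phi$. The cells $\theta_s\hc g\phi$ and $f\phi\hc\theta'$ agree after composition with $g\varepsilon$. So they are equal, and $\phi$ lifts to $I$.

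For the equifier of $\alpha$ and $\beta$, the cells $\alpha_r$ and $\beta_r$ likewise agree after composition with $g\varepsilon$, so that $r$ lifts. Inverters are built from these two cases. Extensions in a product are formed componentwise.
\end{proof}

\begin{lemma}\label{aft}
A continuous morphism $f\colon M\to N$, with $M$ complete, has a left adjoint.
\end{lemma}
\begin{proof}
Right extensions along $f^*$ are in particular right Kan extensions along $f$ in $V(\K)$ \cite[\S3]{Kou14}. So $\id_M$ has a right Kan extension along $f$ that is preserved by $f$. Such an extension is a left adjoint of $f$ \cite[Proposition 2]{SW78}.
\end{proof}

\begin{proposition}\label{fix}
For every endomorphism $t$ of a complete object $M$ there exists $x\colon1\to M$ with $tx\cong x$.
\end{proposition}
\begin{proof}
The inserter $I$ of $t$ and $\id_M$ is complete, so $I\to1$ has a left adjoint. The latter is an initial algebra for the endofunctor $t\circ-$ of $V(\K)(1,M)$, and hence a fixed point \cite{Lam68}.
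\end{proof}

Lambek's completion of a small category \cite{Lam66} can now be carried out for any object, and for all extensions at once.

\begin{theorem}\label{completion}
Every object $M$ admits a fully faithful and bicontinuous morphism $M\to M^\flat$ into a bicomplete object.
\end{theorem}
\begin{proof}
We first construct a generic left extension of $\id_M$. For $J\colon M\brar X$ and $l\colon X\to M$, the $J$-cells $\id_M\to l$ correspond to horizontal cells $J\Rar l^*$, and so to vertical cells $\cl J\Rar yl$. Hence the inserter of the two evident morphisms $PM\times M\to PM$ carries such a cell of which all others are restrictions, up to isomorphism. A cell $J\Rar l^*$ defines a left extension precisely if the induced cell $l^*\lh1_M\Rar J\lh1_M$ is invertible, and by \eqref{restrict} the latter is compatible with restriction. By inverting it we obtain an object $C$ and a left extension $J_0\Rar l_0^*$, with $l_0\colon C\to M$, of which every left extension of $\id_M$ is a restriction.

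The induced cell $l_0^*\lh\pi\Rar J_0\lh\pi$ is classified by a vertical cell between the continuous morphisms $n_{yl_0}$ and $n_{\cl{J_0}}\colon PM\to PC$. Let $j\colon M^\flat\to PM$ be its inverter. By Lemmas~\ref{limits} and~\ref{aft}, $M^\flat$ is complete and $j$ has a left adjoint $a$. If $l$ is the left extension of $jd$ along $J$ in $PM$ then
\[
(al)_*\cong PM(l,j)\cong J\lh PM(jd,j)\cong J\lh d_*,
\]
so that $M^\flat$ is cocomplete as well.

Since $l_0^*\lh1_M\Rar J_0\lh1_M$ is invertible, we have $y=jy'$ for some $y'\colon M\to M^\flat$. It is fully faithful and continuous, because $y$ is and $j$ is fully faithful. Also $y'_*\cong\pi(\id,j)$. Let $l$ be the left extension of some $d$ along $H$. Then $d^*\hc H\Rar l^*$ is a restriction of $J_0\Rar l_0^*$, so by the definition of $j$ the induced cell $l^*\lh y'_*\Rar(d^*\hc H)\lh y'_*$ is invertible. By \eqref{restrict} this is the comparison cell $(y'l)_*\Rar H\lh(y'd)_*$. Hence $y'$ is cocontinuous.
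\end{proof}

Next we turn to colimits. Call $J\colon B\brar A$ a \emph{map} if it is part of an adjunction in $H(\K)$ with unit $1_B\Rar J\hc J'$. Call $A$ \emph{Cauchy complete} if every map into $A$ is isomorphic to a companion. For any $J\colon B\brar A$ we write $\hat J=\cl{J\hc\pi}\colon PA\to PB$.

\begin{lemma}\label{maps}
The assignment $J\mapsto\hat J$ is an equivalence from $H(\K)(B,A)$ to the category of cocontinuous morphisms $PA\to PB$. The morphism $\hat J$ is continuous precisely if $J$ is a map.
\end{lemma}
\begin{proof}
By \eqref{whisker} and Lemma~\ref{cells}(a), $\hat J$ is cocontinuous, and $\hat Jy$ classifies $J$. By the same lemma $\id_{PA}$ is the left extension of $y$ along $\pi$. So any cocontinuous $F$ is the left extension of $Fy$ along $\pi$, and thus classifies $\overline{Fy}\hc\pi$, naturally in $F$. This gives the equivalence.

If $J$ is a map then $J\hc\pi\cong J'\lh\pi$, so that $\hat J\cong n_{\cl{J'}}$ is continuous. Conversely, if $\hat J$ preserves the right extension of $y$ along $J$ then the canonical cell $J\hc(1_A/J)\Rar J/J$ is invertible. This makes $J$ a map, by \cite[Proposition 2]{SW78} applied in $H(\K)$.
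\end{proof}

The next lemma is a formal version of Bunge's characterisation of presheaf categories \cite{Bun66}.

\begin{lemma}\label{recognition}
Let $L$ be bicomplete, and suppose that the bicontinuous morphisms from $L$ to presheaf objects jointly reflect the invertibility of vertical cells. Then $L\simeq PC$ for a Cauchy complete object $C$.
\end{lemma}
\begin{proof}
Let $c\colon PL\to L$ be the left extension of $\id_L$ along $\pi$, with defining cell $\kappa\colon\pi\Rar c^*$. For any left extension $l$ in $L$, of $d$ along $H$ say, the cell $d^*\hc H\Rar l^*$ is a restriction of $\kappa$. By \eqref{whisker} and Lemma~\ref{cells}(a) it follows that, for $x\colon X\to L$, the morphism $n_x$ is cocontinuous precisely if $\id_{x_*}\hc\kappa$ is invertible. Inverting $\kappa$, we obtain a fully faithful $k\colon C\to L$ through which exactly these $x$ factor.

In particular $n=n_k\colon L\to PC$ is cocontinuous. Let $r\colon PC\to L$ be the left extension of $k$ along $\pi$. Then $r_*\cong\pi\lh k_*\cong n^*$, so $r\dashv n$. Moreover $nr$ is the left extension of $nk\cong y$ along $\pi$, so $nr\cong\id$. Hence the unit of the adjunction is invertible, and $n$ inverts the counit.

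Now let $u\colon L\to PA$ be bicontinuous, with left adjoint $v$. Then $\bar u\cong PA(y,u)\cong(vy)_*$, that is $u\cong n_{vy}$. So $vy=ka$ for some $a\colon A\to C$, and $u\cong\widehat{a_*}\circ n$. Therefore every such $u$ inverts the counit, and $n$ is an equivalence. Finally let $J\colon A\brar C$ be a map. The same argument, applied to $u=\hat J\circ n$, gives $\hat J\cong\widehat{a_*}$ and hence $J\cong a_*$.
\end{proof}

\begin{theorem}\label{pare}
In a power equipment with finite limits, every object is equivalent in $H(\K)$ to a Cauchy complete one, and the full sub-$2$-category of $V(\K)$ on the Cauchy complete objects has all finite bicolimits.
\end{theorem}
\begin{proof}
For the first assertion apply Lemma~\ref{recognition} to $L=PA$ and use Lemma~\ref{maps}.

Let $\mathcal L$ be the $2$-category of bicomplete objects, bicontinuous morphisms and vertical cells. The projections of a finite product, inserter or equifier jointly reflect invertible cells. So by Lemma~\ref{limits} these limits in $V(\K)$, of diagrams in $\mathcal L$, are limits in $\mathcal L$. By Lemma~\ref{maps}, the assignments $A\mapsto PA$ and $f\mapsto\widehat{f_*}$ form a pseudofunctor from the Cauchy complete objects to $\mathcal L$ that reverses morphisms and cells and is an equivalence on hom-categories. By Lemma~\ref{recognition} its image is closed, up to equivalence, under these limits. Hence the Cauchy complete objects have finite coproducts, coinserters and coequifiers in the bicategorical sense. These generate all finite bicolimits \cite{Str80,Kel89}.
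\end{proof}

\section{Modest sets}

We now prepare the construction of power equipments. Fix an infinite cardinal $\mu$ and a set $\Lambda$ of cardinality $2^\mu$. Call a subset of $\Lambda$ \emph{short} if it has at most $\mu$ elements. There are $2^\mu$ short subsets, so we may fix an injection $(s,x)\mapsto\langle s,x\rangle$ into $\Lambda$, defined for short $s$ and $x\in\Lambda$. Let $\A$ be the power set of $\Lambda$, with the application
\[
a\cdot b=\{x:\langle s,x\rangle\in a\text{ for some short }s\subseteq b\}.
\]
This is Scott's graph model \cite{Sco76}, with short sets in place of finite ones.

Call $F\colon\A^n\to\A$ \emph{$\mu$-ary} if $F(a_1,\dotsc,a_n)$ is always the union of the $F(s_1,\dotsc,s_n)$ with $s_i\subseteq a_i$ short. Constants, projections and application are $\mu$-ary, and $\mu$-ary functions are closed under substitution. They are also closed under the abstraction
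\[
\lambda b.F(\vec a,b)=\{\langle s,x\rangle:x\in F(\vec a,s)\},
\]
which satisfies $(\lambda b.F(\vec a,b))\cdot b=F(\vec a,b)$. A bijection $\Lambda+\Lambda\cong\Lambda$ provides a $\mu$-ary pairing, with $\mu$-ary projections.

An \emph{assembly} is a set $X$ in which every element $x$ is given a nonempty set $\|x\|\subseteq\A$ of \emph{realisers}. Subsets of $X$ inherit realisers. Let $(Y_x)_{x\in X}$ be any family of assemblies. A section $f$ of the family is \emph{tracked} if some $\mu$-ary $F$ maps $\|x\|$ into $\|f(x)\|$ for all $x$. The assembly $\sum_xY_x$ consists of the pairs $(x,y)$, realised by pairs of realisers. The assembly $\prod_xY_x$ consists of the tracked sections, with $a$ realising $f$ if $a\cdot-$ tracks it.

An operation in several arguments is called tracked if it is tracked on the iterated sum of all of its arguments, \emph{including those that occur only as indices}. By the previous paragraph, any operation built from tracked ones by substitution, pairing, projection, application and abstraction is tracked. We use this without further mention.

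An assembly is \emph{modest} if distinct elements never share a realiser. Any set $S$ with at most $2^\mu$ elements becomes a modest assembly $\Delta S$ by choosing an injection $\iota\colon S\to\Lambda$ and letting $\{\iota s\}$ be the only realiser of $s$. We call an assembly \emph{plain} if it is isomorphic to some $\Delta S$, by a bijection that is tracked in both directions.

\begin{lemma}\label{modest}
\begin{enumerate}[label=(\alph*)]
\item If all $Y_x$ are modest then so is $\prod_xY_x$, for \emph{any} assembly $X$. If $X$ is modest too then so is $\sum_xY_x$. Subsets of modest assemblies are modest.
\item Call a modest assembly \emph{standard} if $x=\|x\|$ for all of its elements. The standard assemblies form a set, and every modest assembly is isomorphic to one of them by a bijection that is tracked, in both directions, by the identity.
\item For any relation $\sim$ on an assembly $X$ there is a modest quotient $X/{\sim}$ with the following property. A tracked operation $f(z,x)\in Y_z$, with all $Y_z$ modest, that respects $\sim$ in $x$ induces a unique operation on $X/{\sim}$, and the latter is tracked. Here $X$ and $\sim$ may depend on $z$.
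\item If $S$ is plain, then an operation on $\sum_{s\in S}X_s$ is tracked as soon as its restriction to each $X_s$ is. In particular every operation on $S$ is tracked.
\item Plain assemblies are closed under subsets, under sums indexed by plain assemblies, and under products indexed by plain assemblies with at most $\mu$ elements. Their modest quotients are their ordinary quotients, and are plain.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), suppose that $a$ realises both $f$ and $g$, and let $b\in\|x\|$. Then $a\cdot b$ realises both $f(x)$ and $g(x)$, so these are equal. The other cases are clear. For (b) use $x\mapsto\|x\|$.

For (c), divide $X$ by the equivalence relation generated by $\sim$ and by sharing a realiser. A class is realised by the realisers of its members. Let $F$ track $f$ and choose $c\in\|z\|$. If $x$ and $x'$ share the realiser $a$ then $F(c,a)$ realises both $f(z,x)$ and $f(z,x')$, so these are equal. Hence $f$ descends to the quotient, where it is again tracked by $F$.

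For (d) we may take $S=\Delta S$. If $F_s$ tracks the restriction to $X_s$, then $(a,b)\mapsto\bigcup\{F_s(b):\iota s\in a\}$ is $\mu$-ary and tracks the whole operation.

In (e) the assertions about subsets, sums and quotients follow from (c) and (d). The assembly $\prod_{s\in\Delta S}\Delta T_s$ contains all sections by (d), and there are at most $2^\mu$ of them. The identity from this assembly to $\Delta$ of its underlying set is tracked by
\[
a\mapsto\{\iota g:\iota(g(s))\in a\cdot\{\iota s\}\text{ for all }s\in S\},
\]
which is $\mu$-ary because $|S|\le\mu$. Its inverse is tracked by (d).
\end{proof}

Parts (a)--(c) express the small completeness of modest sets \cite{Hyl88}. Parts (d) and (e) are the reason for taking $\A$ large.

\section{Embedding equipments}

Let $\B$ be a strict $2$-category with at most $\mu$ cells, whose horizontal composition we write diagrammatically as $\hc$. We regard its sets of objects, morphisms and cells as plain assemblies.

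\begin{definition}\label{graded}
A \emph{modest $\B$-graded category} $C$ consists of an assembly of objects, each object $x$ having an \emph{extent} $|x|\in\B$, and of modest assemblies $C_u(x,y)$ for all $u\colon|x|\to|y|$ in $\B$. It is equipped with
\begin{itemize}
\item identities $\id_x\in C_1(x,x)$;
\item composites $c\cdot d\in C_{u\hc v}(x,z)$, for $c\in C_u(x,y)$ and $d\in C_v(y,z)$;
\item regradings $c\circ\sigma\in C_{u'}(x,y)$, for $c\in C_u(x,y)$ and $\sigma\colon u'\Rar u$.
\end{itemize}
The extent and these three operations must be tracked. Composition must be associative and unital, regrading must be functorial, and $(c\circ\sigma)\cdot(d\circ\tau)=(c\cdot d)\circ(\sigma\hc\tau)$.

A \emph{functor} consists of tracked operations on objects and on morphisms that preserve extents, grades and the three operations. A \emph{module} $M\colon C\brar D$ consists of modest assemblies $M_u(x,y)$, for $x\in C$ and $y\in D$, with tracked regradings, a tracked left action of $C$ and a tracked right action of $D$, subject to the same laws. A \emph{cell} $M\Rar N$ with vertical sides $f$ and $g$ is a tracked operation $M_u(x,y)\to N_u(fx,gy)$ that commutes with regrading and with both actions.
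\end{definition}

\begin{proposition}\label{model}
These data form a power equipment $\M(\B)$ with finite limits.
\end{proposition}
\begin{proof}
\emph{Composition.} For $k\ge1$, define a multicell $(M^1,\dotsc,M^k)\Rar N$ with sides $f$ and $g$ to be a tracked operation
\[
M^1_{u_1}(x_0,x_1)\times\dotsb\times M^k_{u_k}(x_{k-1},x_k)\to N_{u_1\hc\dotsb\hc u_k}(fx_0,gx_k)
\]
that commutes with regrading in each argument and with the two outer actions, and that is balanced for the inner actions. For $k=0$ take tracked families $n_x\in N_1(fx,gx)$ with $fc\cdot n_y=n_x\cdot gc$. Multicells compose by substitution and form a virtual double category. By \cite[\S5]{CS10}, the latter comes from a double category as soon as it has units and binary composites that are universal at every position in the source of a multicell.

The unit $1_C$ is $C$ acting on itself. An argument in $1_C$ is removed from a multicell by inserting identities, and restored by using the actions.

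For $M\colon C\brar D$ and $N\colon D\brar E$, consider the assembly of all tuples $(y,u,v,\sigma,m,n)$ with $\sigma\colon w\Rar u\hc v$, $m\in M_u(x,y)$ and $n\in N_v(y,z)$. Write such a tuple as $(m\otimes n)\circ\sigma$. Let $(M\hc N)_w(x,z)$ be its modest quotient by
\begin{align*}
((m\cdot d)\otimes n)\circ\sigma&\sim(m\otimes(d\cdot n))\circ\sigma,\\
((m\circ\rho)\otimes(n\circ\tau))\circ\sigma&\sim(m\otimes n)\circ((\rho\hc\tau)\circ\sigma).
\end{align*}
Regrading and the outer actions are defined on tuples in the evident way, and descend by Lemma~\ref{modest}(c). A multicell $\phi$ with adjacent arguments in $M$ and $N$ factors uniquely through $(m,n)\mapsto m\otimes n$. Indeed the operation that sends $(\dotsc,(m\otimes n)\circ\sigma,\dotsc)$ to $\phi(\dotsc,m,n,\dotsc)\circ(\id\hc\sigma\hc\id)$ is tracked, respects $\sim$ and has modest targets, so that it descends too. Thus $\M(\B)$ is a double category. It has restrictions $N(f,g)_u(x,y)=N_u(fx,gy)$, and so it is an equipment \cite[Theorem 4.1]{Shu08}.

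\emph{Presheaf objects.} A presheaf $p$ on $C$, of extent $b\in\B$, consists of \emph{standard} modest assemblies $p_u(x)$, for $x\in C$ and $u\colon|x|\to b$, with a tracked regrading and a tracked left action of $C$. By Lemma~\ref{modest}(b) the presheaves form a set. We let $p$ be realised by the triples consisting of a realiser of $b$ and realisers of these two operations. Let $(PC)_v(p,q)$ be the subset of
\[
\prod_{x,\;u,\;m\in p_u(x)}q_{u\hc v}(x)
\]
formed by those $\theta$ with $\theta(c\cdot m)=c\cdot\theta(m)$ and $\theta(m\circ\sigma)=\theta(m)\circ(\sigma\hc\id_v)$. It is modest by Lemma~\ref{modest}(a), however large $C$ may be. Composition is that of functions, and $(\theta\circ\tau)(m)=\theta(m)\circ(\id_u\hc\tau)$.

Put $\pi_u(x,p)=p_u(x)$, with $PC$ acting by evaluation. The regradings of $PC$ and $\pi$, and the left action on $\pi$, are tracked because a realiser of a presheaf contains realisers of its operations.

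Given $M\colon C\brar X$, let $\cl M(z)$ be the presheaf $M(-,z)$, made standard, and let $\cl M$ act on morphisms by the right action of $X$. This functor is tracked, by abstraction, and $\pi(\id,\cl M)\cong M$. So (P1) holds. For $H\colon PC\brar PC$, multicells $\phi\colon(\pi,H)\Rar\pi$ with identity sides correspond to horizontal cells $H\Rar1_{PC}$, under $h\mapsto\phi(-,h)$. This is (P2). Reversing the morphisms of $\B$ and of all graded categories reverses the horizontal direction, so copresheaf objects exist too.

\emph{Finite limits.} The terminal object has one object of each extent, and singleton homs. The product $C\times D$ consists of the pairs of objects of equal extent and the pairs of morphisms of equal grade. The inserter of $f,g\colon C\to D$ has as objects the pairs $(x,\theta)$ with $\theta\in D_1(fx,gx)$, and as morphisms those $c$ with $\theta\cdot gc=fc\cdot\theta'$. Equifiers are full subcategories. The required bijections of $H$-cells are immediate from Definition~\ref{graded}.
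\end{proof}

Now let $\K$ be an equipment whose cells form a set, and choose $\mu$ at least as large as this set. With universes, this includes the usual large equipments. By \cite[Theorem 7.5]{GP99} we may assume $\K$ to be strict. We take $\B=H(\K)$, and choose the companions and conjoints of identities to be units.

For $A\in\K$, the objects of $\Phi A$ are the vertical morphisms $x\colon X\to A$, with $|x|=X$. For $J\colon A\brar B$, let $(\Phi J)_u(x,y)$ be the set of cells with horizontal source $u$, horizontal target $J$ and vertical sides $x$ and $y$. The homs of $\Phi A$ are those of $\Phi1_A$. Composites and actions are given by horizontal composition of cells, and regrading by vertical precomposition. Vertical morphisms and cells of $\K$ act by postcomposition. We make all these sets plain, so that all operations are tracked. Horizontal composition of cells gives multicells $(\Phi J,\Phi H)\Rar\Phi(J\hc H)$, and we obtain a lax double functor $\Phi\colon\K\to\M(\B)$ that preserves units.

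For $x\colon X\to A$, let $c_x\in(\Phi A)_{x_*}(x,\id_A)$ and $c^x\in(\Phi A)_{x^*}(\id_A,x)$ be the cartesian cells that define $x_*$ and $x^*$. The cell $c_x\hc\id_J\hc c^y$ is cartesian \cite[Theorem 4.1]{Shu08}. So every $\alpha\in(\Phi J)_u(x,y)$ can be written as
\begin{equation}\label{generate}
\alpha=(c_x\cdot\id_J\cdot c^y)\circ\tilde\alpha
\end{equation}
for a unique horizontal cell $\tilde\alpha\colon u\Rar x_*\hc J\hc y^*$.

\begin{lemma}\label{yoneda}
Let $N\colon C\brar D$, $F\colon\Phi A\to C$ and $G\colon\Phi B\to D$ be morphisms in $\M(\B)$. Evaluation at $\id_J$ is a bijection from the cells $\Phi J\Rar N$ with sides $F$ and $G$ to the set $N_J(F\id_A,G\id_B)$.
\end{lemma}
\begin{proof}
By \eqref{generate}, a cell $\theta$ with $\theta(\id_J)=n$ must be given by $\theta(\alpha)=(Fc_x\cdot n\cdot Gc^y)\circ\tilde\alpha$. Conversely this formula defines an operation that is tracked, by Lemma~\ref{modest}(d), that sends $\id_J$ to $n$ and that commutes with regrading.

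Let $c\in(\Phi A)_v(x',x)$. As $c_{x'}$ is cartesian, we have $c\cdot c_x=c_{x'}\circ\rho$ for some $\rho\colon v\hc x_*\Rar x'_*$. Then $\widetilde{c\cdot\alpha}=(\rho\hc\id)\circ(\id_v\hc\tilde\alpha)$, and so
\[
\theta(c\cdot\alpha)=\bigl(F(c_{x'}\circ\rho)\cdot n\cdot Gc^y\bigr)\circ(\id_v\hc\tilde\alpha)=Fc\cdot\theta(\alpha).
\]
The right action is treated in the same way.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
For every equipment $\K$ whose cells form a set there is a power equipment $\hat\K$ with finite limits, and a pseudo double functor $\Phi\colon\K\to\hat\K$, such that
\begin{enumerate}[label=(\alph*)]
\item $\Phi$ is bijective on the cells with any given boundary;
\item the functors $V(\K)(A,B)\to V(\hat\K)(\Phi A,\Phi B)$ are equivalences;
\item $\Phi$ preserves and reflects left and right homs;
\item $\Phi$ preserves and reflects pointwise left and right Kan extensions, and the extension of $d$ along $J$ exists in $\K$ whenever that of $\Phi d$ along $\Phi J$ exists in $\hat\K$.
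\end{enumerate}
\end{theorem}
\begin{proof}
Take $\hat\K=\M(H(\K))$. We first show that the comparison $\kappa\colon\Phi J\hc\Phi H\Rar\Phi(J\hc H)$ is invertible. By Lemma~\ref{yoneda} there is a cell $\theta$ in the opposite direction with $\theta(\id_{J\hc H})=\id_J\otimes\id_H$, and $\kappa\circ\theta$ is the identity. The composite $c^y\cdot c_y$ is a horizontal cell of $\K$, and so it is a regrading of an identity morphism. By \eqref{generate}, every element of $\Phi J\hc\Phi H$ is therefore a regrading of some $c_x\cdot(\id_J\otimes\id_H)\cdot c^z$. As $\theta\circ\kappa$ fixes $\id_J\otimes\id_H$, it is the identity too. Thus $\Phi$ is a pseudo double functor, and in particular it preserves companions and conjoints.

Part (a) is Lemma~\ref{yoneda} with $N$, $F$ and $G$ in the image of $\Phi$. Taking $J=1_A$ and $N=1_{\Phi B}$ in that lemma shows that $F\mapsto F(\id_A)$ is a fully faithful functor $V(\hat\K)(\Phi A,\Phi B)\to V(\K)(A,B)$. It has $\Phi$ as a section, which proves (b).

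For (c), let $J\colon A\brar B$ and $L\colon A\brar C$ have a left hom in $\K$. By Lemma~\ref{cells}, the elements of $(\Phi J\lh\Phi L)_v(y,z)$ are the operations $(\Phi J)_u(x,y)\to(\Phi L)_{u\hc v}(x,z)$ that commute with regrading and with the left action. By \eqref{generate} such an operation is determined by its value on $\id_J\cdot c^y$. So in
\[
\Phi(J\lh L)_v(y,z)\xrightarrow{\ \gamma\ }(\Phi J\lh\Phi L)_v(y,z)\xrightarrow{\ e\ }(\Phi L)_{J\hc y^*\hc v}(\id_A,z),
\]
where $\gamma$ is the comparison, the evaluation $e$ is tracked and injective. The composite $e\gamma$ is the canonical map from cells $v\Rar(J\lh L)(y,z)$ to cells $J(\id,y)\hc v\Rar L(\id,z)$, which is bijective by \eqref{restrict}. Hence $\gamma$ is bijective. Its inverse $(e\gamma)^{-1}e$ is tracked by Lemma~\ref{modest}(d). So $\Phi$ preserves left homs, and by (a) it reflects them. Right homs are dual.

Since extensions are characterised in terms of homs, companions and conjoints, they are preserved and reflected. Finally, an extension of $\Phi d$ along $\Phi J$ is isomorphic to one in the image of $\Phi$, by (a) and (b), and this one is then reflected.
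\end{proof}

Combining this with Theorem~\ref{completion} gives the following.

\begin{corollary}
For every $M\in\K$ there is a fully faithful morphism $\Phi M\to M^\flat$ in $\hat\K$ that preserves all pointwise Kan extensions that exist in $\K$, and whose target has pointwise left and right Kan extensions along all horizontal morphisms of $\hat\K$.
\end{corollary}

\begin{remark}
Consider a statement about given objects and horizontal morphisms that quantifies over vertical morphisms and cells between them. Suppose that its atomic assertions are that two parallel cells are equal, or that a cell is cartesian or opcartesian, or that it defines a hom or a pointwise Kan extension. Such a statement is unaffected when a vertical morphism is replaced by an isomorphic one, so by the theorem it holds in $\K$ precisely if its image holds in $\hat\K$. Hence, if it can be proved for all power equipments with finite limits, then it is true in all equipments. This includes statements that assert the existence of adjoints or of Kan extensions.
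\end{remark}

\begin{remark}
The presheaf objects of $\hat\K$ must be new ones. Let $\K$ be an equipment of large categories containing $1$, $\Set$ and the covariant power set functor $\mathcal P$, and let $\Phi$ be any embedding as in the theorem. If $\Phi\Set$ were complete then $\Phi\mathcal P$ would have a fixed point, by Proposition~\ref{fix}. Precomposing it with $\Phi1\to1$ and using (b), we would obtain a set $X\cong\mathcal PX$.
\end{remark}

\section{Embedding $2$-categories}

We turn to Street's definition \cite{Str74a}. In a $2$-category with comma objects, a cell $\varepsilon\colon rj\Rar d$, with $j\colon A\to B$, is a \emph{pointwise right Kan extension} if for each $b\colon e\to B$ its pasting with the comma square of $b$ and $j$ is a right Kan extension along the projection $b{\downarrow}j\to e$. We shall use the following result, in which a tabulation is called \emph{opcartesian} if its defining cell is opcartesian.

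\begin{theorem}[Koudenburg {\cite[\S5]{Kou14}}]\label{kou}
Let $\K$ be an equipment with opcartesian tabulations. A vertical cell $rj\Rar d$ is a pointwise right Kan extension in $V(\K)$, in Street's sense, precisely if the corresponding $j^*$-cell $r\to d$ is one in $\K$.
\end{theorem}

Write $\M=\M(1)$. Its objects are categories with an assembly of objects, modest homs and tracked operations. For a category $\E$ with at most $\mu$ morphisms, let $\M^\E$ be the double category obtained by applying $[\E^\op,-]$ to the two categories that make up $\M$. So an object $C$ consists of objects $C(e)$ of $\M$, with strictly functorial transitions $x\mapsto x|t$ for $t\colon e'\to e$, and similarly for modules. Composites are formed separately at each $e$.

\begin{proposition}
The double category $\M^\E$ is a power equipment with finite limits and opcartesian tabulations. Its vertical $2$-category is finitely complete and cartesian closed.
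\end{proposition}
\begin{proof}
In $\M$, the tabulation of a module $M$ is its category of elements. This has the triples $(x,m,y)$ as objects and commuting squares as morphisms, so its homs are modest. The factorisations that make it an opcartesian tabulation are given by the same formulas as in $\Prof$ \cite[\S5]{Kou14}, and these are tracked. For instance a cell $\chi$ out of its unit factors as $m\mapsto\chi(\id_{(x,m,y)})$. Equalisers are subcategories, so $V(\M)$ has all finite limits. Restrictions, limits and tabulations in $\M^\E$ are formed at each $e$. They inherit their universal properties, since unique factorisations are natural in $e$.

For $C\in\M^\E$ and $e\in\E$, let $C/e$ have as objects the pairs $(t,x)$ with $t\colon e'\to e$ and $x\in C(e')$. A morphism $(t',x')\to(t,x)$ consists of $s$ with $ts=t'$ and a morphism $x'\to x|s$. The homs of $C/e$ are modest. Put $(PC)(e)=P(C/e)$, with transitions given by precomposition, and put $\pi_e(x,p)=p(\id_e,x)$. A module $M\colon C\brar X$ is classified by
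\[
\cl M_e(z)(t,x)=M_{e'}(x,z|t),
\]
made standard. A multicell $\phi\colon(\pi,H)\Rar\pi$ corresponds to the cell $H\Rar1_{PC}$ that sends $h\in H_e(p,q)$ to the transformation $m\mapsto\phi_{e'}(m,h|t)$, where $m\in p(t,x)$. This gives (P1) and (P2). Taking opposite categories gives $QC=P(C^\op)^\op$.

Finally, the objects of $D^C(e)$ are the families of functors $C(e')\to D(e')$, indexed by $t\colon e'\to e$, that commute with the transitions. Its morphisms are such families of natural transformations. Its homs are modest by Lemma~\ref{modest}(a).
\end{proof}

With opposite categories as its duality, and with the category of elements of $\pi\colon1\brar P1$ as its classifying discrete opfibration, $V(\M^\E)$ is a $2$-topos in the sense of \cite{Web07}. Every comma object in it is the tabulation of a module, and hence is classified. So all of its morphisms are admissible, and all of its objects are small.

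\begin{theorem}\label{street}
Let $\C$ be a $2$-category with finite limits whose cells form a set, and let $\E$ be its underlying category. For $\mu$ at least as large as this set, the $2$-functor
\[
Y\colon\C\to V(\M^\E),\qquad(YA)(e)=\Delta\,\C(e,A),
\]
is an isomorphism on hom-categories and preserves finite limits. A cell of $\C$ is a pointwise left or right Kan extension, in Street's sense, precisely if its image is.
\end{theorem}
\begin{proof}
By Lemma~\ref{modest}(d) and (e), $Y$ preserves finite limits, and all functors and transformations between objects in its image are tracked.

By the Yoneda lemma for $\E$, a morphism $F\colon YA\to YB$ is given on objects by composition with a unique $f\colon A\to B$. On morphisms it is determined by its value $F\gamma\colon fd_0\Rar fd_1$ on the generic cell $\gamma\colon d_0\Rar d_1\colon A^{\mathbf2}\to A$. Let $i\colon A\to A^{\mathbf2}$ classify the identity cell, so that $(F\gamma)i$ is an identity. There is a cell $id_0\Rar\id$ whose composites with $d_0$ and $d_1$ are the identity and $\gamma$. Interchanging it with $F\gamma$ gives $F\gamma=f\gamma$. Hence $F=Yf$. Likewise a cell $Yf\Rar Yg$ is the image of its component at $\id_A$, and of no other cell.

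It follows that $Y$ reflects pointwise Kan extensions. Conversely, let $\varepsilon\colon rj\Rar d$ be pointwise in $\C$, with $j\colon A\to B$ and $d\colon A\to M$. By Theorem~\ref{kou} it suffices to check Definition~\ref{kan}. So let $H\colon X\brar YB$ and $s\colon X\to YM$, and let $\phi\colon s\to Yd$ be an $(H\hc(Yj)^*)$-cell. Fix $h\in H_e(x,b)$. For all $t\colon e'\to e$, $a\colon e'\to A$ and $\beta\colon bt\Rar ja$ we get a cell $\phi(h|t,\beta)\colon(sx)t\Rar da$. Every such triple $(t,a,\beta)$ is a restriction of the generic one, which lives on $b{\downarrow}j$. Applying Street's condition to the generic triple, we find a unique $\psi(h)\colon sx\Rar rb$ such that
\[
\phi(h|t,\beta)=\varepsilon a\circ r\beta\circ\psi(h)t\qquad\text{for all }(t,a,\beta).
\]
By this uniqueness, $\psi$ commutes with the transitions and with both actions. The cell $\psi(h)$ is a function of $e$, $b$, $sx$ and the value of $\phi$ at the generic triple. All of these lie in plain assemblies and are tracked in $h$, so $\psi$ is tracked. Thus $\psi$ is the unique $H$-cell through which $\phi$ factors. Left Kan extensions are dual.
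\end{proof}

\begin{example}
For ordinary categories no indexing is needed. Let $\Prof_\mu$ consist of the categories and profunctors with at most $\mu$ morphisms and elements. Making all sets plain gives a double functor $\Prof_\mu\to\M$ that is bijective on the vertical morphisms and cells with given boundaries. By Lemma~\ref{modest}(e) it preserves composites, which are quotients of sums, and homs, which are subsets of products with at most $\mu$ factors. It also preserves finite limits, tabulations and opposites. So it preserves, reflects and creates pointwise Kan extensions. If $\mu$ is the cardinality of a universe, then all the usual large categories lie fully inside the single $2$-topos $V(\M)$, in which every object is small.
\end{example}

\section{Discrete fibrations}

The horizontal morphisms of $\M^\E$ are the discrete fibrations with modest fibres. We close by showing that some such restriction is unavoidable.

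In this section $\C$ is a $2$-category with finite bilimits, and all notions are meant up to equivalence, as in \cite{Str80}. A span $A\leftarrow J\to B$ is a \emph{discrete fibration} if every $\C(X,-)$ takes it to the category of elements of a profunctor. These spans, with isomorphism classes of maps of spans, form a category $\DFib(A,B)$, which is pseudofunctorial in $A$ and $B$ by pullback. The objects of $\mathcal D=\DFib(1,1)$ are the \emph{discrete objects} of $\C$.

\begin{theorem}\label{russell}
Suppose that, for all $A\in\C$, the pseudofunctors $\DFib(A,-)$ and $\DFib(-,A)^\op$ are represented by objects $PA$ and $QA$. Then every discrete object is terminal, and between any two morphisms $1\to A$ there is exactly one cell. If $\C$ is cartesian closed then all of its objects are terminal.
\end{theorem}
\begin{proof}
Call the objects of $\DFib(1,X)$ \emph{covariant families} over $X$, and those of $\DFib(X,1)$ \emph{contravariant families}. They are classified by morphisms into $P1$ and $Q1$ respectively.

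\emph{Exponentials.} If $F$ and $G$ have the same variance, then the exponential $G^F$ over $X$ exists and is stable under pullback. Indeed it is an inserter of their classifying morphisms, since a lift of $x\colon Y\to X$ to that inserter is a map between the pullbacks of $F$ and $G$ along $x$. If $G=X\times R$, with $R$ discrete, then this inserter is a comma object of $\cl F$ and the point $\cl R$. So $R^F$ is again a family, of variance opposite to that of $F$, in which transport is given by precomposition with transport in $F$. If $X$ is discrete then the families over $X$, of either variance, are just the objects of $\mathcal D/X$. Hence $\mathcal D$ has finite limits and is locally cartesian closed.

\emph{A fixed point.} Let $R$ be discrete. By the above, $TF=R^{R^F}$ is an endofunctor of the covariant families over any $X$, and it is induced by a morphism $t\colon P1\to P1$. Let $W$ be the inserter of $t$ and $\id$. Morphisms $X\to W$ correspond to $T$-algebras over $X$; let $\alpha\colon TU\to U$ be the generic one, over $W$.

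The terminal covariant family over $W$ and the family $U$ are classified by two points of $QW$. Let $I$ be their comma object, taken so that morphisms $Y\to I$ correspond to maps $W\times Y\to U$ over $W$. It is discrete. Let $e\colon W\times I\to U$ be the universal such map. Then $\alpha\circ Te$ corresponds to a morphism $\iota\colon TI\to I$ that makes $e$ a map of algebras. So $(I,\iota)$ gives a point $i\colon1\to W$, and $e$ is a cell from the constant morphism at $i$ to $\id_W$.

Interchanging $e$ with itself gives $e\circ(W\times e_i)=e$, and so $e_i=\id$ by the universal property of $I$. For any $m\colon i\Rar w$ in $\C(1,W)$ we then have $m=m\circ e_i=e_w$. Thus $(I,\iota)$ is an initial $T$-algebra in $\mathcal D$, and $I\cong R^{R^I}$ by \cite{Lam68}.

\emph{A discrete object of truth values.} Fix a subterminal object $Z$ of $\mathcal D$. For a subterminal family $s$ over $X$ write $\neg s=Z^s$. This is a subterminal family of the opposite variance. It is the largest subobject of $X$ whose intersection with $s$ lies in $X\times Z$.

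We claim that the pairs $(p,q)$ of subterminal covariant families over $X$ such that $q=\neg p$ and $p=\neg q$, as subobjects of $X$, are classified by an object $R$. Indeed, subterminal covariant families are classified by an equifier in $P1$, and the two equations are equivalent to
\[
p\wedge q\le X\times Z,\qquad\neg p\wedge\neg q\le X\times Z,\qquad\neg\neg p\le p,\qquad\neg\neg q\le q.
\]
Each of these inequalities compares two families of the same variance, and so can be imposed by an inserter. The object $R$ is discrete: if $p\le p'$ and $q\le q'$, then $p'=\neg q'\le\neg q=p$, and likewise $q'\le q$. For discrete $X$, morphisms $X\to R$ correspond to the subobjects $p$ of $X$ with $\neg\neg p=p$.

\emph{The paradox.} Being locally cartesian closed, $\mathcal D$ interprets the intuitionistic logic of $=$, $\wedge$, $\to$ and $\forall$. We read $\neg\varphi$ as $\varphi\to Z$. Apply the fixed point construction to $R$, and identify $I$ with $R^Y$, where $Y=R^I$. Define $d\in Y$ and $w\in I$ by
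\[
d(x)\leftrightarrow\forall y\,\bigl(x(y)\to\neg y(x)\bigr)\qquad\text{and}\qquad w(y)\leftrightarrow\neg\neg(y=d).
\]
This is legitimate because both right-hand sides are equivalent to their double negations. Then
\[
d(w)\leftrightarrow\forall y\,\bigl(y=d\to\neg y(w)\bigr)\leftrightarrow\neg d(w),
\]
so that $Z$ holds.

Thus every subterminal object of $\mathcal D$ is terminal. Applying this to the sentence $\forall x,x'\in X\,(x=x')$ shows that every discrete $X$ is subterminal, and hence terminal. In particular the comma object of any two morphisms $1\to A$ is terminal, so there is exactly one cell between them. If $\C$ is cartesian closed then the same follows for all parallel morphisms. Every object is then discrete, and so terminal.
\end{proof}

The proof uses both presheaf and copresheaf objects. In a $2$-topos each is obtained from the other by duality, so no nontrivial $2$-topos classifies all of its discrete fibrations in the above sense. We do not know whether, in the absence of a duality, presheaf objects alone lead to a paradox.

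\end{document}
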